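\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dif}{\mathrm{d}}

\title{A short proof of the high-dimensional limit\\ of one-pass SGD on least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Collins-Woodfin and Paquette: on a high-dimensional least squares problem with general covariance, each quadratic statistic of one-pass stochastic gradient descent (SGD) stays close to the same statistic of a diffusion, homogenized SGD. The generator of this diffusion acts on quadratic polynomials with a norm bounded independently of the dimension. Gronwall's inequality therefore applies directly to the supremum, over all normalized quadratics, of the $L^p$ distance between the two statistics. The proof needs no resolvents, contour integrals, nets or stopping times. It uses the original hypotheses and gives a slightly better error bound.
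\end{abstract}

\section{Introduction}

The classical theory of stochastic approximation, going back to \cite{RM}, fixes the dimension and lets the number of steps grow. In many learning problems these two quantities are comparable, and the gradient noise then contributes to the risk at leading order. For least squares with a fresh sample at each step, Collins-Woodfin and Paquette \cite{CWP} showed that an explicit diffusion captures this contribution.

In this article we reprove their theorem by a moment argument. Besides basic It\^o calculus and elementary inequalities, the only probabilistic tool is the Burkholder--Davis--Gundy inequality.

\paragraph{One-pass SGD for least squares}
Let $(a,b),(a_1,b_1),(a_2,b_2),\dots$ be iid in $\RR^d\times\RR$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_{HS}$ for the operator and Hilbert--Schmidt norms, and $\|\cdot\|_p$ for the norm of $L^p(\PP)$. Fix $\gamma>0$ and $\delta\ge0$, neither depending on $d$. The population risk and its regularized version are
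\[
  \cP(x)=\tfrac12\EE(a\cdot x-b)^2,\qquad \cR(x)=\cP(x)+\tfrac\delta2|x|^2 .
\]
One-pass SGD with stepsize $\gamma/d$, started from a deterministic $x_0\in\RR^d$, is the recurrence
\begin{equation}\label{eq:sgd}
  x_{k+1}=x_k-\frac{\gamma}{d}\Big((a_{k+1}\cdot x_k-b_{k+1})\,a_{k+1}+\delta x_k\Big).
\end{equation}

\paragraph{Data assumptions}
We work under the hypotheses of \cite{CWP}. Fix $\e\in(0,\frac1{18})$, and let $\|W\|_{\psi_2}=\inf\{t>0:\EE e^{W^2/t^2}\le2\}$.

\begin{assumption}\label{a:labels}
The label is $b=a\cdot\tilde x+w$, where $\tilde x$ is deterministic with $|\tilde x|\le d^{\e}$, and the noise satisfies $\EE[w\mid a]=0$, $\EE w^2=\eta^2$ and $\|w\|_{\psi_2}\le d^{\e}$.
\end{assumption}

\begin{assumption}\label{a:cov}
For $K=\EE[aa^T]$, the norm $\|K\|$ is bounded uniformly in $d$.
\end{assumption}

\begin{assumption}\label{a:tails}
For every deterministic vector $u$, matrix $H$ and number $t\ge0$, we have $\|a\cdot u\|_{\psi_2}\le d^{\e}|u|$ and the Hanson--Wright bound
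\[
  \PP\big(|a^THa-\tr(KH)|\ge t\big)\le
  2\exp\Big(-\min\Big\{\frac{t^2}{d^{4\e}\|H\|_{HS}^2},\ \frac{t}{d^{2\e}\|H\|}\Big\}\Big).
\]
\end{assumption}

\paragraph{Homogenized SGD}
Let $B$ be a standard Brownian motion in $\RR^d$, independent of the data. Homogenized SGD is the solution of
\begin{equation}\label{eq:hsgd}
  \dif X_t=-\gamma\nabla\cR(X_t)\,\dif t+\gamma\sqrt{\tfrac2d\cP(X_t)K}\;\dif B_t,\qquad X_0=x_0 .
\end{equation}
The coefficients are globally Lipschitz, because $\nabla\cR$ is affine and $\sqrt{2\cP(x)}=\|a\cdot x-b\|_2$. Hence there is a unique strong solution, and $\sup_{s\le t}|X_s|$ has finite moments of all orders for each $t$ and $d$ (see \cite[Chapter 2]{Mao}).

A \emph{quadratic} is a real polynomial on $\RR^d$ of degree at most two. Its norm is
\[
  \|q\|_{C^2}=\|\nabla^2q\|+|\nabla q(0)|+|q(0)| .
\]
An event holds \emph{with overwhelming probability} if, for every $A>0$, it fails with probability at most $d^{-A}$ once $d$ is large. Equivalently, it fails with probability at most $e^{-\omega(\log d)}$. Put
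\[
  \Lambda=\big(2\gamma+\gamma^2\|K\|\big)\big(1+\delta+3\|K\|\big).
\]

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{a:labels}--\ref{a:tails} hold and $|x_0|\le d^{\e}$. Let $q\ne0$ be a quadratic. Then, with overwhelming probability,
\begin{equation}\label{eq:main}
  \big|q(x_k)-q(X_{k/d})\big|<\|q\|_{C^2}\,e^{7\Lambda k/d}\,d^{-\frac12+7\e}
  \qquad\text{for all } 0\le k\le d\log d .
\end{equation}
The same holds with $\EE q(X_{k/d})$ in place of $q(X_{k/d})$. The bound on the failure probability is uniform in $q$ and $x_0$.
\end{theorem}

The main theorem of \cite{CWP} bounds the maximum over $k\le n$ by $\|q\|_{C^2}\,e^{Cn/d}d^{-1/2+9\e}$, for $|x_0|\le1$ and $n\le d\log d/C$, with $C=C(\|K\|)$ for the given $\gamma$ and $\delta$. It follows from Theorem \ref{thm:main} with $C=\max\{1,7\Lambda\}$.

\paragraph{Risk curves}
The deterministic curve $\EE q(X_t)$ has a known description \cite{PLPP,PPAP}, which we recall although the proof does not use it. Let $\phi_t$ be the flow of $-\gamma\nabla\cR$, an affine map with linear part $e^{-\gamma t(K+\delta I)}$. In It\^o's formula for $s\mapsto q(\phi_{t-s}(X_s))$ the first-order drift terms cancel, so
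\[
  \EE q(X_t)=q(\phi_t(x_0))+\frac{\gamma^2}{d}\int_0^t
  \tr\big(Ke^{-2\gamma(t-s)(K+\delta I)}\nabla^2q\big)\,\EE\cP(X_s)\,\dif s .
\]
For $q=\cP$ this is a Volterra equation. By Theorem \ref{thm:main}, the risk of SGD concentrates around its solution.

\paragraph{Comparison to the original proof}
The obstacle in this theorem is that the drift of one quadratic statistic is another quadratic statistic, and in general no family of bounded dimension is closed under this operation. One also cannot compare all quadratics on a single event. The linear ones alone would control $|x_k-X_{k/d}|$, which is not small in general.

The proof in \cite{CWP}, following \cite{PPAP}, deals with this by building an intermediate family of quadratics from the resolvent of $K$ along a contour. It shows by Cauchy's formula that the family controls its own drifts, and replaces the family by a polynomial-size net. It then stops both processes when their norms become large, bounds the martingales by a Bernstein inequality, and applies Gronwall's inequality pathwise. A separate estimate on the diffusion removes the stopping time.

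We instead take the supremum over test functions \emph{outside} the expectation, and estimate
\[
  \sup_{\|q\|_{C^2}\le1}\big\|q(x_k)-q(X_{k/d})\big\|_p .
\]
No union bound over $q$ is involved, so we can use the space of all quadratics, where closure is immediate. The errors are bounded by a small multiple of the $L^p$ norm of $1+|x|^2$ along the process. Since this function is itself a quadratic, the same error bound controls its growth, and no stopping is needed. From \cite{CWP} we keep the plan of comparing drifts by Gronwall's inequality, the Taylor expansion of one step, and the use of Hanson--Wright to replace $a^THa$ by its mean.

\paragraph{Discussion}
The two devices used here are familiar in other settings. Markov generators that preserve the polynomials of a given degree are the subject of the theory of polynomial processes \cite{CKT}. The corresponding closure of second moments is the usual route to the \emph{expected} risk of least squares SGD; see for example \cite{Met}. Taking the supremum over test functions outside an $L^p$ norm is a standard way to measure the error of a particle filter \cite{DM,RvH}. Our contribution is to observe that, with the dimension-free bound of Lemma \ref{lem:generator}, these devices suffice for the whole theorem.

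The approach of \cite{PPAP,CWP} has been extended to multi-index models \cite{CWPPS}, clipped SGD \cite{MXAP}, SGD with injected noise \cite{LKSP} and diagonal linear networks \cite{GPFD}. Limit theorems for finitely many summary statistics, which include the isotropic case, are in \cite{BGJ}. Our argument uses that the loss is quadratic, and we make no claim about the nonlinear models in these works.

\paragraph{Organization}
Section \ref{sec:main} derives the theorem from one error estimate, Lemma \ref{lem:errors}. Section \ref{sec:errors} proves that estimate.

\section{Main argument}\label{sec:main}

We begin by rescaling. Divide $x_k$, $X_t$, $\tilde x$, the labels and the noise by $d^{\e}$, leaving the vectors $a_k$ unchanged. The recurrence \eqref{eq:sgd} is preserved. So is \eqref{eq:hsgd}, because $\nabla\cR$ and $\sqrt{\cP}$ are also divided by $d^{\e}$. The statistic $q$ becomes $x\mapsto q(d^{\e}x)$, whose norm is at most $d^{2\e}\|q\|_{C^2}$. At the cost of this factor $d^{2\e}$, which we restore in the proof of Theorem \ref{thm:main}, we assume from now on that
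\begin{equation}\label{eq:normal}
  |x_0|\le1,\qquad |\tilde x|\le1,\qquad \eta\le\|w\|_{\psi_2}\le1 .
\end{equation}
We also take $d\ge3$. The symbol $C_p$ denotes a constant, possibly changing from line to line, that depends only on $p$, $\gamma$, $\delta$ and the bound in Assumption \ref{a:cov}.

Let $h(x)=1+|x|^2$, so that $\|h\|_{C^2}=3$. Expanding a quadratic $q$ at the origin gives
\begin{equation}\label{eq:pointwise}
  |q(x)|\le\|q\|_{C^2}\,h(x),\qquad |\nabla q(x)|\le\|q\|_{C^2}\sqrt{h(x)} .
\end{equation}
The generator of \eqref{eq:hsgd} is
\[
  Lq=-\gamma\,\nabla\cR\cdot\nabla q+\frac{\gamma^2}{d}\tr(K\nabla^2q)\,\cP .
\]

\begin{lemma}\label{lem:generator}
If $q$ is a quadratic, then so is $Lq$, and $\|Lq\|_{C^2}\le\Lambda\|q\|_{C^2}$.
\end{lemma}

\begin{proof}
By Assumption \ref{a:labels}, $\cP(x)=\frac12(x-\tilde x)^TK(x-\tilde x)+\frac12\eta^2$. So by \eqref{eq:normal}, $\cP$ and $\cR$ are quadratics of norm at most $1+\delta+3\|K\|$. Write $\nabla\cR(x)=Sx+u$ and $\nabla q(x)=Hx+v$. Their inner product is a quadratic with Hessian $SH+HS$, whose gradient and value at the origin are $Sv+Hu$ and $u\cdot v$. Its norm is therefore at most $2\|\cR\|_{C^2}\|q\|_{C^2}$. For the second term of $Lq$, use $|\tr(KH)|\le d\|K\|\|H\|$.
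\end{proof}

We put SGD on the clock of the diffusion by setting $Y_t=x_{\lfloor td\rfloor}$. For either process $Z\in\{X,Y\}$, define the error $\cE^Z_t(q)$ by the identity
\begin{equation}\label{eq:dynkin}
  q(Z_t)=q(x_0)+\int_0^tLq(Z_s)\,\dif s+\cE^Z_t(q).
\end{equation}
Fix $p\ge2$ and let
\[
  N^Z(t)=\sup_{s\le t}\|h(Z_s)\|_p .
\]
This is finite. For $X$ we noted this after \eqref{eq:hsgd}. For $Y$ it holds because each $x_k$ is a polynomial in finitely many subgaussian variables. The following estimate is proved in Section \ref{sec:errors}.

\begin{lemma}\label{lem:errors}
There is a constant $C_p$ such that, with $\theta=C_p\,d^{-\frac12+4\e}\log d$,
\[
  \|\cE^Z_t(q)\|_p\le\theta\,\|q\|_{C^2}\,N^Z(t)
\]
for $Z\in\{X,Y\}$, every quadratic $q$ and every $0\le t\le\log d$.
\end{lemma}

We use this lemma twice, first to bound each process and then to compare the two.

\begin{proposition}\label{prop:moments}
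If $\theta\le\frac16$, then for every quadratic $q$ and every $0\le t\le\log d$,
\[
  \|q(Y_t)-q(X_t)\|_p\le8\theta\,e^{7\Lambda t}\,\|q\|_{C^2}.
\]
\end{proposition}

\begin{proof}
Apply \eqref{eq:dynkin} to $h$. We have $h(x_0)\le2$, and $|Lh|\le3\Lambda h$ by Lemma \ref{lem:generator} and \eqref{eq:pointwise}. Minkowski's inequality and Lemma \ref{lem:errors} give
\[
  N^Z(t)\le2+3\Lambda\int_0^tN^Z(s)\,\dif s+3\theta N^Z(t).
\]
The last term is finite and at most $\frac12N^Z(t)$, so it can be moved to the left. By Gronwall's inequality,
\begin{equation}\label{eq:apriori}
  N^Z(t)\le4e^{6\Lambda t}\qquad\text{for } Z\in\{X,Y\}.
\end{equation}

Now let
\[
  D(t)=\sup_{s\le t}\ \sup_{\|q\|_{C^2}\le1}\|q(Y_s)-q(X_s)\|_p .
\]
This function is nondecreasing, and it is finite by \eqref{eq:pointwise}. Subtracting the two instances of \eqref{eq:dynkin},
\[
  q(Y_t)-q(X_t)=\int_0^t\big(Lq(Y_s)-Lq(X_s)\big)\,\dif s+\cE^Y_t(q)-\cE^X_t(q).
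\]
If $\|q\|_{C^2}\le1$, then $Lq$ is a quadratic of norm at most $\Lambda$, so the integrand has $L^p$ norm at most $\Lambda D(s)$. Bounding the errors by Lemma \ref{lem:errors} and \eqref{eq:apriori}, we obtain
\[
  D(t)\le\Lambda\int_0^tD(s)\,\dif s+8\theta e^{6\Lambda t}.
\]
Gronwall's inequality gives $D(t)\le8\theta e^{7\Lambda t}$.
\end{proof}

The rate $7\Lambda$ does not depend on $p$, so we are free to take $p$ large.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $A>0$, fix $p>(A+1)/\e$. For all large $d$ we have $\theta\le\frac16$. Undoing the rescaling in Proposition \ref{prop:moments}, we find that the original processes satisfy
\begin{equation}\label{eq:Lp}
  \|q(x_k)-q(X_{k/d})\|_p\le C_p\,\|q\|_{C^2}\,e^{7\Lambda k/d}\,d^{-\frac12+6\e}\log d,
  \qquad 0\le k\le d\log d .
\end{equation}
By Markov's inequality and a union bound over $k$, the probability that \eqref{eq:main} fails is at most
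\[
  (1+d\log d)\,\big(C_p\,d^{-\e}\log d\big)^p,
\]
which is less than $d^{-A}$ for large $d$, uniformly in $q$ and $x_0$.

By independence, $q(x_k)-\EE q(X_{k/d})$ is the conditional expectation of $q(x_k)-q(X_{k/d})$ given $x_k$. It therefore obeys \eqref{eq:Lp} as well, and the same union bound applies.
\end{proof}

\section{Bounding the errors}\label{sec:errors}

It remains to prove Lemma \ref{lem:errors}. By linearity we may assume $\|q\|_{C^2}\le1$. Write $H=\nabla^2q$, so that $\|H\|\le1$ and $\|H\|_{HS}\le\sqrt d$.

The tail assumptions enter only through three moment bounds: for every deterministic vector $u$,
\begin{equation}\label{eq:data}
  \|w\|_{3p}\le C_p,\qquad
  \|a\cdot u\|_{3p}\le C_p\,d^{\e}|u|,\qquad
  \|a^THa-\tr(KH)\|_{3p}\le C_p\,d^{\frac12+2\e}.
\end{equation}
The first two follow from $\|W\|_{3p}\le C_p\|W\|_{\psi_2}$. For the third, Assumption \ref{a:tails} gives
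\[
  \PP\big(|a^THa-\tr(KH)|\ge s\,d^{\frac12+2\e}\big)\le2e^{-\min\{s^2,s\}},\qquad s\ge0,
\]
and we integrate this tail.

We also use the Burkholder--Davis--Gundy inequality. For $p\ge2$ and a real martingale $M$ with $M_0=0$ and quadratic variation $[M]$, it states that $\|M_t\|_p^2\le C_p\|[M]_t\|_{p/2}$, with a constant depending only on $p$. See \cite[Theorem 3.2]{Bur} for discrete time and \cite[Chapter IV, \S4]{RY} for continuous martingales. Together with the triangle inequality in $L^{p/2}$, it gives
\begin{equation}\label{eq:bdg}
  \Big\|\sum_{j<k}\xi_j\Big\|_p^2\le C_p\sum_{j<k}\|\xi_j\|_p^2,
  \qquad
  \Big\|\int_0^tU_s\cdot\dif B_s\Big\|_p^2\le C_p\int_0^t\big\|\,|U_s|\,\big\|_p^2\,\dif s
\end{equation}
for real martingale differences $\xi_j$ and continuous adapted $\RR^d$-valued processes $U$.

\subsection{Error term for SGD}

\begin{proof}[Proof of Lemma \ref{lem:errors} for $Z=Y$]
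Consider first one step from a deterministic point $x$, using the sample $(a,b)$. The residual $r=a\cdot x-b$ and the stochastic gradient $g=ra+\delta x$ satisfy $\EE r^2=2\cP(x)$ and $\EE g=\nabla\cR(x)$. Since $q$ is quadratic,
\begin{equation}\label{eq:step}
  q\big(x-\tfrac\gamma dg\big)-q(x)
  =-\frac\gamma d\,\nabla q(x)\cdot g+\frac{\gamma^2}{2d^2}\,g^THg
  =\frac1d\,F+\frac{\gamma^2}{2d^2}\,G,
\end{equation}
where
\begin{align*}
  F&=-\gamma\,\nabla q(x)\cdot(ra+\delta x)+\frac{\gamma^2}{2d}\tr(KH)\,r^2,\\
  G&=r^2\big(a^THa-\tr(KH)\big)+2\delta\,r\,(a\cdot Hx)+\delta^2x^THx .
\end{align*}
The splitting is chosen so that $\EE F=Lq(x)$ exactly.

By \eqref{eq:data}, \eqref{eq:normal} and \eqref{eq:pointwise}, each of the three variables
\[
  r=a\cdot(x-\tilde x)-w,\qquad a\cdot\nabla q(x),\qquad a\cdot Hx
\]
has $L^{3p}$ norm at most $C_p\,d^{\e}\sqrt{h(x)}$. The deterministic quantities $|x\cdot\nabla q(x)|$ and $|x^THx|$ are at most $h(x)$, and $|\tr(KH)|\le d\|K\|$. Every term of $F$ and $G$ has at most three random factors, so H\"older's inequality and the last bound in \eqref{eq:data} give
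\begin{equation}\label{eq:FG}
  \|F\|_p\le C_p\,d^{2\e}\,h(x),\qquad \|G\|_p\le C_p\,d^{\frac12+4\e}\,h(x).
\end{equation}

Now let $F_j$ and $G_j$ be these variables at the point $x_j$ with the sample $(a_{j+1},b_{j+1})$. This sample is independent of the first $j$ samples, which determine $x_j$. Conditioning on those samples shows that the $\xi_j=F_j-Lq(x_j)$ are martingale differences with $\|\xi_j\|_p\le2\|F_j\|_p$. It also shows that $F_j$ and $G_j$ satisfy \eqref{eq:FG} with $\|h(x_j)\|_p$ in place of $h(x)$.

Put $k=\lfloor td\rfloor$. Summing \eqref{eq:step} over the first $k$ steps and comparing with \eqref{eq:dynkin},
\[
  \cE^Y_t(q)=\frac1d\sum_{j=0}^{k-1}\xi_j+\frac{\gamma^2}{2d^2}\sum_{j=0}^{k-1}G_j-\Big(t-\frac kd\Big)Lq(x_k).
\]
We bound the first term by \eqref{eq:bdg}, the second by the triangle inequality, and the third by $|Lq|\le\Lambda h$. Since $\|h(x_j)\|_p\le N^Y(t)$ for $j\le k$, and $k\le d\log d$,
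\[
  \|\cE^Y_t(q)\|_p
  \le C_p\Big(\sqrt k\,d^{-1+2\e}+k\,d^{-\frac32+4\e}+d^{-1}\Big)N^Y(t)
  \le C_p\,d^{-\frac12+4\e}(\log d)\,N^Y(t). \qedhere
\]
\end{proof}

\subsection{Error term for homogenized SGD}

\begin{proof}[Proof of Lemma \ref{lem:errors} for $Z=X$]
By It\^o's formula,
\[
  \cE^X_t(q)=\int_0^tU_s\cdot\dif B_s,\qquad
  U_s=\gamma\sqrt{\tfrac2d\cP(X_s)K}\;\nabla q(X_s).
\]
Applying \eqref{eq:pointwise} to $\cP$ and to $q$ gives $|U_s|^2\le\frac{2\gamma^2}{d}\|K\|\,\|\cP\|_{C^2}\,h(X_s)^2$, and we saw that $\|\cP\|_{C^2}\le1+\delta+3\|K\|$. Hence \eqref{eq:bdg} yields
\[
  \|\cE^X_t(q)\|_p\le C_p\sqrt{t/d}\;N^X(t),
\]
which suffices because $t\le\log d$.
\end{proof}

\end{document}
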